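\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\title{Failure of Kirk's theorem for compact-valued non-expansive~mappings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\textbf{Abstract.}
We construct a separable reflexive Banach space with normal structure, and a bounded, closed and convex subset of it, which admits a compact-valued non-expansive self-mapping without fixed points. Thus neither Kirk's theorem nor the recent fixed point theorem for arbitrary reflexive spaces extends to compact-valued mappings.
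\end{abstract}

\section{Introduction}

Let $C$ be a bounded, closed and convex subset of a Banach space. F.~S.~De~Blasi and J.~Myjak~\cite{dBM} show that all non-expansive self-mappings of $C$ outside a $\sigma$-porous set have a fixed point, and C.~Bargetz and M.~Dymond~\cite{BD} show that Banach's contraction principle accounts for only a $\sigma$-porous part of them. Typical compact-valued non-expansive mappings have fixed points as well, see~\cite{dBMRZ} and~\cite{PL}. Behind these results lies the question of when there are no exceptional mappings at all. For single-valued mappings, W.~A.~Kirk~\cite{Kirk} proves that there are none in reflexive spaces with normal structure. A recent preprint of OpenAI~\cite{OAI} dispenses with normal structure.

The contraction principle extends to set-valued mappings by a theorem of S.~B.~Nadler~\cite{Nad}. For compact-valued non-expansive mappings, T.-C.~Lim~\cite{Lim} obtains fixed points in uniformly convex spaces, and E.~Lami~Dozo~\cite{LD} obtains them on weakly compact convex sets under Opial's condition. W.~A.~Kirk and S.~Massa~\cite{KM} treat compact convex values when asymptotic centres are non-empty and compact. Whether Kirk's theorem itself has a set-valued version is a long-standing problem, to which the survey~\cite{DG} of T.~Dom\'{\i}nguez~Benavides and B.~Gavira is devoted.

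We give a negative answer for compact-valued mappings, with both of Kirk's hypotheses in force. In particular the theorem of~\cite{OAI}, unlike the theorem for uniformly convex spaces, has no compact-valued counterpart. The values of our mapping are not claimed to be convex.

The mapping comes from a strategy in a pursuit game, in the spirit of R.~Rado's problem of the lion and the man and A.~S.~Besicovitch's solution of it, see~\cite{Lit}. The space is then produced by the interpolation method of W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe{\l}czy\'nski~\cite{DFJP}. We make no use of~\cite{OAI}. For background on metric fixed point theory, see~\cite{GK}.

We write $\K(C)$ for the family of non-empty, norm compact subsets of $C$. A mapping $T\colon C\to\K(C)$ is \emph{non-expansive} if the Hausdorff distance between $Tx$ and $Tx'$ never exceeds $\|x-x'\|$, and $x$ is a \emph{fixed point} of $T$ if $x\in Tx$. A Banach space has \emph{normal structure} if each of its bounded convex subsets $D$ with more than one element contains a point $x$ with $\sup_{x'\in D}\|x-x'\|<\diam D$.

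\section{Construction}

All spaces are real. Our main result is the following.

\begin{theorem}\label{thm:main}
There are a separable reflexive Banach space $X$ with normal structure, a non-empty, bounded, closed and convex set $C\subset X$ and a non-expansive mapping $T\colon C\to\K(C)$ which has no fixed point.
\end{theorem}

The space $X$ will be chosen last. The next lemma contains everything needed for that choice.

\begin{lemma}\label{lem:key}
There are a set $\F$, a weakly compact, absolutely convex subset $W$ of the unit ball of $\ell_\infty(\F)$, a non-empty, separable, closed and convex set $C\subset 24W$ and a mapping $T\colon C\to\K(C)$ such that:
\begin{enumerate}[(i)]
\item $x\notin Tx$ for all $x\in C$;
\item $Tx\subset Tx'+\|x-x'\|_\infty W$ for all $x,x'\in C$;
\item every sequence in $\F$ has a subsequence any two terms $\varphi,\varphi'$ of which are \emph{compatible}, meaning that $|v(\varphi)-v(\varphi')|\le 3/2$ for all $v\in W$.
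\end{enumerate}
\end{lemma}

Most of this section is occupied by the proof of Lemma~\ref{lem:key}. In outline, a pursuer moves in $C$ at unit speed and an evader answers with velocities in $W$. The set $Tx$ consists of the places where the evader may be when the pursuer is at $x$. The evader keeps a positive lead, which may decay. Meanwhile he cuts time into intervals, short ones when his lead is small, and carries a temporary record of them. He manages this record so that it contains many short intervals only if the pursuer's position does too. This makes $Tx$ compact, and it prevents the lead from tending to zero along positions of the pursuer which converge in norm.

\medskip
We first describe the evader's motions. For $n=0,1,\dots$ divide $[n,n+1)$ into intervals of length $2^{-n-12}$. List all these intervals from left to right as $I_i=[p_i,p_{i+1})$, $i\ge0$, and call them \emph{generations}. Put
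\[
w_i=|I_i|,\qquad \delta_i=2^9w_i\le\tfrac18,\qquad r_0=2,\qquad r_{i+1}=r_i+(1-\delta_i)w_i.
\]
Since $\sum\delta_iw_i=1/4$, we have $p_i+7/4\le r_i\le p_i+2$.

A \emph{slot} is a half-open dyadic interval contained in a generation. Only finitely many slots have a given length. A \emph{chart} is a finite set of disjoint slots, ordered from left to right, whose lengths are non-decreasing within each generation. A slot $c\subset I_i$ has the weight
\[
\mu_c=\int_c\tfrac32(s-p_i)^{1/2}\,{\rm d}s\le|c|.
\]
For functions on slots, the pairing $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_{3/2}$, $\|\cdot\|_3$ refer to these weights, whereas $|u|=\sum|c||u_c|$. If $S$ is a chart in $I_i$ of total length $|S|$, then $|S|^{3/2}\le\mu(S)\le\frac32w_i^{1/2}|S|$, and $\mu(S)\le w_i^{3/2}$. Hence
\begin{equation}\label{eq:S}
|S|\le\|\one_S\|_{3/2}\le\min\{w_i,\ |S|+w_i/3\}.
\end{equation}
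On such a chart let $B=\{v\ge0\colon\|(v-1)_+\|_{3/2}\le1\}$. For $f\ge0$ put
\[
\|f\|_*=\max_{v\in B}\langle f,v\rangle=\langle f,1\rangle+\|f\|_3.
\]

A \emph{trajectory} consists of the following data.
\begin{enumerate}[(a)]
\item A \emph{symbol} $s_n\in\{1,2,3,4\}$ for each $n\in\Z$.
\item A partition of the time axis $\R$ into \emph{runs} $[b,b+\lceil\alpha\rceil)$, where $b\in\Z$ and $\alpha\in[10,\infty]$ is the \emph{closing age} of the run. At any time $t\in\R$, the \emph{age} of this run is $a=t-b$.
\item For each run, a partition of every generation in $[0,\lceil\alpha\rceil)$ into the slots of a chart. We say that the run \emph{uses} these slots. Each of them is given one of two colours.
\item For each run, continuous, piecewise affine \emph{densities} $u_c(a)\in[0,1]$. If $c$ is not used then $u_c=0$. If $c\subset I_i$ is used, then $u_c$ is $0$ before $c$, grows affinely to $1$ on $c$, equals $1$ until $r_i$, is non-increasing afterwards and vanishes from $r_i+1$ on. For $a\ge r_i$ we require $(-\dot u_c)_{c\subset I_i}\in B$.
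\end{enumerate}
Derivatives are always right derivatives. A \emph{state} is a trajectory together with a time, and $Z$ denotes the set of states. Lipschitz constants of functions on $Z$ refer to the time variable along trajectories.

A run is \emph{alive} if one of its densities is positive. Observe that $u_c(a)>0$ with $c\subset I_i$ forces $p_i<a<p_i+3$, and that the ages of different runs differ by at least $10$. At most two runs are alive at once, and then the later one has age less than $3$.

\medskip
The set $\F$ will consist of three kinds of functions on $Z$. The value of each at time $t$ depends only on what has happened before $t$.

\emph{Flags.} For a run put $a^*=\min\{a,\alpha\}$. For integers $n\ge12$ let
\[
F_n=\max\bigl(12-|a^*-n|-(a-a^*)\bigr)_+,
\]
the maximum being taken over the runs with $a\ge0$. These functions are $1$-Lipschitz. At any state, at most $100$ of them have a non-zero value or derivative. Moreover,
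\begin{equation}\label{eq:flag}
F_{\lfloor a^*\rfloor}\ge1\quad\text{for each run with $a^*\ge12$ and $a-a^*\le10$.}
\end{equation}
Every run which is alive satisfies $a-a^*\le4$.

\emph{Pursuit functions.} A \emph{tag} is a time interval $I$ together with a statement about trajectories. There are two types. In the first, $I=[k,k+1)$ and the statement specifies $s_k$. In the second, $I=b+c$, and the statement says that a run begins at $b$ and uses the slot $c$; it also specifies the colour of $c$ and whether or not $\alpha\le\inf c$.

Fix $n\in\Z$, a symbol $s$ and a finite set of tags whose intervals lie in $(-\infty,n+1)$ and cover no point more than twice. Given a state, translate it by a multiple of $12$ so that its time $t'$ satisfies $\vartheta:=t'-n\in[-3,9)$. Define
\[
\gamma=\begin{cases}
\vartheta&\vartheta\le0,\\
\min\{\vartheta,(3-\vartheta)/2\}&\vartheta>0,\ s_n=s,\\
\max\{-\vartheta/2,-3\}&\vartheta>0,\ s_n\ne s,
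\end{cases}
\qquad
M=2^{-6}\sum 2^{\lfloor\inf I\rfloor-n}\,|I|\,\bigl|I\cap(-\infty,t']\bigr|,
\]
where the sum extends over the chosen tags which are false for the trajectory. Let $\beta(\vartheta)$ be $1$ on $[-2,5]$, zero at $-3$ and $9$, and affine in between. The corresponding pursuit function is
\[
\Phi=\gamma-\beta M.
\]
We have $0\le M\le1/16$ and $0\le\dot M\le1/32$. Where $\dot\gamma=1$ the function $\beta$ is non-decreasing, and elsewhere $|\dot\gamma|\le1/2$. Thus $\Phi$ is $1$-Lipschitz.

Deleting the tags with $2^{\lfloor\inf I\rfloor-n}|I|<\theta$ leaves one of finitely many functions. It changes the values and derivatives of $\Phi$ by amounts which tend to zero uniformly with $\theta$. Hence the pursuit functions form a totally bounded set for the sum of the supremum norm and the Lipschitz constant.

\emph{Run functions.} These are functions of the age and the densities of one run, which vanish if $u=0$. Any such function is regarded as a function on $Z$ by summing over the runs. Each run function has an \emph{index} $j$ and vanishes unless $|a-p_j|\le3$, so at most one run contributes.

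For $i\ge1$ let $\chi_i(a)$ be $0$ up to $r_{i-1}$, $1$ from $r_i$ on, and affine in between. Given a chart $E$, let $E_i$ be its part in $I_i$ and put $A_i=\sum_{c\in E_i}|c|u_c$. If $c\subset[p_i,r_{i-1})$ is a slot with $c\notin E_i$ and $|c|\le w_i/2$, and all slots in $E_i$ have length at most $|c|^{1/2}$, then
\[
G=(1-\chi_i)\left(\frac12\,\frac{A_i^2}{A_i+|c|^2}-|c|u_c\right)
\]
is a run function of index $i$.

Now fix $g$ with $p_g\ge4$, and let $i_0$ be the least index with $r_{i_0-1}\ge p_{g+1}$. Then $p_{i_0-2}\ge p_g-3$, so $w_{i_0-2}\le8w_g$ and
\[
r_{i_0}-p_g\le17w_g,\qquad p_g-2\le p_{i_0}\le p_g-1.
\]
Let $E$ be a chart in $[p_{i_0},p_{g+1})$. Write $\sum'$ for summation over the generations contained in $[p_g-\frac14,p_g)$. Their total length is at least $1/5$. Put
\begin{gather*}
\psi=\frac{\sum'A_i^2/w_i}{\sum'w_i},\qquad
q_i=\Bigl(1-\frac{\delta_i}2\Bigr)\Bigl((1-\chi_i)A_i+\chi_i\|u\one_{E_i}\|_{3/2}\Bigr),\\
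\tau=(r_{i_0}-\max\{a,p_g\})_+,\qquad \tau_i=(r_{i+1}-\max\{a,r_i\})_+,\\
y=\psi\tau+\sum_{i=i_0}^{g-1}\int_0^1\min\bigl\{(q_i-\omega\delta_iw_i/2)_+,\ \tau_i\bigr\}\,{\rm d}\omega.
\end{gather*}
The function $y$ measures the time left until $r_g$, as far as the earlier generations vouch for it. It does not depend on $E_g$, and $0\le y\le r_g-p_g$. The upper bound is attained if $a\le p_g$ and $A_i=w_i$ for $i_0\le i<g$.

For $f\ge0$ and $0\le u\le1$ on $E_g$, put $P_c(u)=\sum_{d\le c}|d|u_d$ and
\begin{align*}
V_0(f,u)&=\max\Bigl\{\sum_c\mu_c(1-|c|)f_c\sigma_c\colon\ 0\le\sigma\le1,\ \sum_{d\le c}\mu_d\sigma_d\le P_c(u)^{3/2}\text{ for all }c\Bigr\},\\
V_1(f,u)&=\max_K\,\langle f,Ku\rangle.
\end{align*}
Here $K$ ranges over the non-negative matrices with $K_{cd}=0$ unless $d\le c$, with $\sum_dK_{cd}\le1$ and with $\sum_c\mu_cK_{cd}\le\mu_d$. These matrices have norm at most one for $\|\cdot\|_{3/2}$, and they map $B$ into $B$. The formula for $V_1$ makes sense for all $u\geq0$ and is sublinear in $u$.

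We need smooth versions of these functions. Let $\tilde u_c=(u_c-|c|U_c)_+$, where the $U_c$ are independent and uniformly distributed on $[0,1]$, and set $\bar V_k(f,u)=\E_U V_k(f,\tilde u)$. Finally let $\chi(a)$ be $0$ up to $p_{g+1}$, $1$ from $p_{g+1}+1$ on, and affine in between, and define
\[
h_f=\|f\|_*\,y+(1-\chi)\psi\,\bar V_0(f,u)+\chi\,\bar V_1(f,u).
\]
The remaining run functions, of index $g$, are the functions $y$ and the functions $h_f$ with $\|f\|_*=1$. This completes the definition of $\F$.

\begin{lemma}\label{lem:V}
The functions $V_k$ and $\bar V_k$ take values in $[0,\langle f,1\rangle]$, are sublinear in $f$ and are non-decreasing in $f$ and $u$. Moreover:
\begin{enumerate}[(a)]
\item $|V_k(f,u)-V_k(f,u')|\le\|f\|_3|u-u'|^{2/3}$.
\item $\bar V_k$ is continuously differentiable in $u$. The quantity $|c|\,\partial_c\bar V_k$ is the mean difference of the values of $V_k(f,\tilde u)$ at $U_c=0$ and at $U_c=1$.
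\item $\bar V_0(f,u)\le\bar V_1(f,u)$ if $u$ takes only the values $0$ and $1$.
\item Along a run with $a\in I_g$ we have, for every $\kappa\ge0$,
\[
0\le\frac{\rm d}{{\rm d}a}\bar V_0\le\tfrac32\bigl(\kappa A_g^{1/2}+\|(f-\kappa)_+\|_3\bigr).
\]
The norm may be restricted to slots at least as long as the shortest slot which the run uses in $I_g$.
\item Let $c$ be the last slot of $E_g$, and let $f'$ be the restriction of $f$ to $E_g\setminus\{c\}$. Then $h_f=h_{f'}$ if $f_c=0$, and in general
\[
h_f\ge h_{f'}+(\|f\|_*-\|f'\|_*)\,y+\mu_cf_co_c,
\]
where
\[
o_c=(1-\chi)\psi\,\frac{1-|c|}{\mu_c}\,\E_U\Bigl(P_c(\tilde u)^{3/2}-\bigl(P_c(\tilde u)-|c|\tilde u_c\bigr)^{3/2}\Bigr)\in[0,1].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The initial assertions and (a) for $V_1$ are immediate. On passing from $u$ to $u'$, the numbers $P_c^{3/2}$ change by at most $|u-u'|$. A feasible $\sigma$ therefore becomes feasible again when its leftmost portion of $\mu$-mass $|u-u'|$ is removed. This gives (a) for $V_0$. Integrating in $U_c$ first gives (b).

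For (c), let $u=\one_S$ and let $\sigma$ be feasible for $\tilde u$. By~\eqref{eq:S}, $\sum_{d\le c}\mu_d\sigma_d\le\mu(\{d\in S\colon d\le c\})$ for every $c$. Filling the rows in order, we find an admissible $K$ with $K\one_S=\sigma$. Since $\tilde u_d\ge1-|c|$ for $d\in S$ with $d\le c$, we have $(K\tilde u)_c\ge(1-|c|)\sigma_c$.

In the situation of (d), only one coordinate of $\tilde u$ is changing and all later ones vanish. Put $P=|\tilde u|$, so that $P\le A_g$ and $0\le\dot P\le1$. Scaling $\sigma$ shows that $V_0/P^{3/2}$ is non-increasing, whence $0\le\dot V_0\le3V_0/(2P)$. A feasible $\sigma$ satisfies $\langle1,\sigma\rangle\le P^{3/2}$ and $\|\sigma\|_{3/2}\le P$, and it vanishes before the first slot of positive density. Thus $V_0\le\kappa P^{3/2}+\|(f-\kappa)_+\|_3P$, with the stated restriction of the norm. Taking the mean yields (d).

For (e), extend a vector which is feasible on $E_g\setminus\{c\}$ by
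\[
\sigma_c=\mu_c^{-1}\bigl(P_c(\tilde u)^{3/2}-(P_c(\tilde u)-|c|\tilde u_c)^{3/2}\bigr).
\]
This number is at most $1$ because $s^{3/2}$ is convex.
\end{proof}

\begin{lemma}\label{lem:lip}
Every member of $\F$ is $1$-Lipschitz and bounded by $12$. Every sequence in $\F$ has a subsequence in which all differences are $3/2$-Lipschitz.
\end{lemma}
\begin{proof}
Boundedness is clear. Consider $h_f$ with $\|f\|_*=1$, and distinguish four ranges of ages.

If $a<p_g$, then $h_f=y$ and at most one $A_i$ is changing. It increases at rate at most $1$. As $\dot\psi\le10$, we get $0\le\dot y\le1-\delta_i/2+170w_g\le1$.

If $a\in I_g$, then $\dot y=-\psi$ and $\psi$ is constant. Lemma~\ref{lem:V}(d) with $\kappa=0$ gives $\dot h_f\in[-1,\frac12]$.

Let $p_{g+1}\le a<r_g$. Then $\bar V_0$ and $\bar V_1$ are constant, and $\psi$ is constant as long as $\tau>0$ or $\chi<1$. The term $\psi\tau$ decreases at rate at most $1$ until $r_{i_0}$. The $i$-th summand of $y$ varies only on $[r_{i-1},r_{i+1}]$. On $[r_{i-1},r_i]$ it increases at rate at most $8/21$, by~\eqref{eq:S}. On $[r_i,r_{i+1}]$ it decreases at rate at most $1$, because $(1-\delta_i/2)(1+w_i)\le1$. By Lemma~\ref{lem:V}(c), the variation of $\chi$ contributes a rate in $[0,w_g]$. Altogether $\dot h_f\in[-1,\frac12]$.

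If $a\ge r_g$, then $y=0$ and $h_f=\bar V_1$. Since $KB\subset B$, we have $\dot h_f\in[-1,0]$.

The same four bounds hold for $\dot y$. Further, $\dot G\in[-1,\frac12]$ before $r_{i-1}$ and $|\dot G|\le4/7$ afterwards. This proves the first assertion. It also proves the second for sequences of run functions of one type and one index.

Two run functions with indices $j,j'$ such that $p_j\ge10$ and $p_{j'}>p_j+6$ are never non-zero at the same state, so their difference is $1$-Lipschitz. The same holds for $F_n$ and $F_{n'}$ if $n\ge24$ and $n'\ge n+24$. Indeed, they would be positive on account of different runs, and the later of these would have age less than $12$. For pursuit functions we use total boundedness.
\end{proof}

Define $e\colon Z\to\ell_\infty(\F)$ by $e(z)=(\varphi(z))_{\varphi\in\F}$, and let $\dot e(z)=(\dot\varphi(z))_{\varphi\in\F}$. Let $C_0=\conv e(Z)$, let $C$ be its norm closure, and let $W$ be the closed absolutely convex hull of $\dot e(Z)\cup\frac1{24}e(Z)$.

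\begin{lemma}\label{lem:W}
The set $W$ is weakly compact. If $z,z'$ are the states of one trajectory at times $t,t'$, then $e(z)-e(z')\in|t-t'|W$.
\end{lemma}
\begin{proof}
Fix a free ultrafilter on the natural numbers. All limits in $m$ and $n$ below are taken along it. Call a bounded double sequence \emph{stable} if its two iterated limits agree. By Grothendieck's double limit criterion~\cite[Th\'eor\`eme~6]{Gro} and Krein's theorem on closed convex hulls, it suffices to show that $\varphi_m(z_n)$ and $\dot\varphi_m(z_n)$ are stable for all $\varphi_m\in\F$ and $z_n\in Z$. The set $W$ is then closed under pointwise convergence, and the last assertion follows by integration and separation.

Continuous functions of finitely many stable sequences are stable. So is the pairing of a bounded sequence in a reflexive space with a bounded sequence in its dual. This settles the case of flags, using $\ell_2$. Total boundedness settles the case of pursuit functions.

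Let the $\varphi_m$ be run functions of one type, with charts $E^m$. We may consider one run of $z_n$ at a time, with age $a_n$ and densities $u^n$. If $a_n$ or the index of $\varphi_m$ tends to infinity, both iterated limits vanish. So we assume that the index is fixed and that all $a_n$ lie in one half-open interval between consecutive numbers of the form $p_i$, $p_i+1$ or $r_i$.

The quantities $A_i$ and $\langle\one_{E_i},u^{3/2}\rangle$ are pairings as above, hence stable. For $a\ge r_i$ so is $\langle\one_{E_i},u^{1/2}\dot u\rangle$. Suppose that the run uses a slot $c_n\subset I_i$ containing $a_n$. We may assume that either $c_n$ is fixed or $|c_n|\to0$. In the first case $\dot A_i=\one[c_n\in E^m_i]$ is stable. In the second case $u^n\to0$ pointwise on the slots in $I_i$, since lengths are non-decreasing, and so both limits of $A_i$ are zero.

For $y$ this suffices. Indeed, $y$ is a continuously differentiable function of $\psi,\tau,q_i,\tau_i$. The coefficient of $\dot A_i$ in $\dot y$ vanishes at $A_i=0$ when $a\in I_i$. When $a\ge r_i$, the derivative of $\|u\one_{E_i}\|_{3/2}$ is bounded, and it is stable if this norm has a positive limit. If the limit is zero, the coefficient of this derivative tends to zero.

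The same argument applies to $G$ if its distinguished slot $c^m$ is fixed. If $|c^m|\to0$, the lengths of all slots in $E_i^m$ tend to zero. Then $A_i$ and $\one[c_n\in E_i^m\cup\{c^m\}]$ have both limits zero, and hence so have $G$ and $\dot G$.

It remains to treat $\bar V_k(f^m,u^n)$ and its derivative. Let $E$ and $f$ be the pointwise limits of $E^m_g$ and $f^m$. The slots of $E$ are disjoint and $\|f\|_3\le1$. Let $D_\theta$ be the set of slots in $I_g$ shorter than $\theta$. The sequence $|u^n\one_{E^m\cap D_\theta}|$ is stable, and its limit tends to zero with $\theta$. If the densities on $D_\theta$ are replaced by zero, $V_k$ depends only on the finitely many remaining slots, because these come later in the chart. It is then stable. By Lemma~\ref{lem:V}(a) and (b), it follows that $\bar V_k$ and each $\partial_c\bar V_k$ are stable.

Suppose $a_n\in I_g$. We are done if $c_n$ is fixed, so let $|c_n|\to0$. For fixed $m$ the derivative of $\bar V_0$ vanishes once $c_n\notin E^m$. In the other order its limit is at most $\frac32\|(f-\kappa)_+\|_3$ for every $\kappa$, by Lemma~\ref{lem:V}(d). Thus both limits are zero.

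Suppose finally that $a_n\ge r_g$. Put $\xi^n=-\dot u^n$ on the slots in $I_g$, so that $\|\xi^n\|_{3/2}\le2$, and let $\xi$ be its pointwise limit. We have
\[
0\le\sum_{c\in D_\theta}\partial_c\bar V_1\cdot\xi^n_c\le V_1(f^m,\xi^n\one_{D_\theta}).
\]
If the limit in $n$ is taken first, the iterated limit of the right-hand side is at most $\|\xi\one_{D_\theta}\|_{3/2}$. For fixed $n$, only a fixed finite set of slots matters. So in the other order the iterated limit is at most
\[
2\kappa\,\mu(E\cap D_\theta)^{1/3}+2\|(f-\kappa)_+\|_3
\]
for every $\kappa$. Both iterated limits therefore tend to zero with $\theta$. The sum over the remaining slots is stable, and the proof is complete.
\end{proof}

Call a sequence of states $(z_k)$ \emph{tight} if
\[
\lim_{N\to\infty}\limsup_{k}\,\sup_{n\ge N}F_n(z_k)=0
\qquad\text{and}\qquad
\lim_{\theta\to0}\limsup_{k}\sum_{|c|<\theta}|c|u_c(z_k)=0.
\]

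\begin{lemma}\label{lem:compact}
If $(z_k)$ is tight, then $(e(z_k))$ has a norm convergent subsequence. The set $C$ is separable.
\end{lemma}
\begin{proof}
After passing to a subsequence, the flags converge uniformly by the first condition, and the pursuit functions converge uniformly by total boundedness. By~\eqref{eq:flag}, the runs which are alive have bounded ages. We may thus assume that their ages converge and, by the second condition, that their densities converge for $|\cdot|$. Only run functions of bounded index are non-zero. These are equicontinuous in $(a,u)$, by their definitions and Lemma~\ref{lem:V}(a).

Each state has only finitely many non-zero flags and densities. The first assertion therefore shows that $e(Z)$ is a countable union of relatively compact sets.
\end{proof}

We come to the evader's strategy. Fix a state $z^\circ$ with time $-1$. A \emph{pursuit} is a piecewise affine path $x(t)$ in $C_0$, defined on a compact interval starting at $0$, with $x(0)=e(z^\circ)$ and unit speed for $\|\cdot\|_\infty$. For each point of $C_0$, fix a representation as a convex combination of points of $e(Z)$. Then $x(t)$ is the mean of $e$ at a random state, whose expectation we denote by $\E_t$. For $\varphi\in\F$, the number $\E_t\varphi$ is a coordinate of $x(t)$, and so it is $1$-Lipschitz in $t$.

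Given a pursuit, we build a trajectory, whose state at time $t$ we call $z(t)$. For negative times it is fixed once and for all, with closing ages $10$ and with whole generations as slots. A run begins at time $0$. At time $t\in[n,n+1)$, form the pursuit function $\Phi=\gamma-\beta M$ from $n$, our symbol $s_n$, and the true tags of all symbols and slots that we have chosen since time $0$. The \emph{lead} is
\[
\Lambda(t)=t-n-\E_t\Phi.
\]
Since $\Phi(z(t))=t-n$, we have
\begin{equation}\label{eq:lead}
\Lambda(t)\le\|e(z(t))-x(t)\|_\infty.
\end{equation}

Call a slot of ours \emph{good} if it is the second of five consecutive slots of equal length in one generation. In each generation at most four slots of any given length are not good. Hence those which are not good and have length at most $\theta$ have total length at most $8\theta$. We apply the following rules, in this order if several are due at once.
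\begin{enumerate}[(S1)]
\item The closing age of a run is the end of its first generation which ends at an age $\geq 10$ and contains no good slot.
\item At an integer time $n$, choose $s_n$ so as to minimise $\E_n\gamma$.
\item When a new slot is due, take the longest slot which starts at the present age and has length at most $\Lambda^{1/5}$. Give it the colour which makes $\Lambda$ larger when its tag is added.
\end{enumerate}
The decrease of the densities has no influence on these rules and will be specified later.

\begin{lemma}\label{lem:lead}
We have $\Lambda(0)\ge1$, and $t-n-\E_t\gamma\ge0$ at all times. On each interval $[n,n+1)$, the lead and the lengths of our slots are non-decreasing. At an integer time the lead drops by a factor of at most $2^{10}$, and the slot length by a factor of at most $8$.
\end{lemma}
\begin{proof}
We have $\E_0\gamma=-1$. Both $\gamma$ and $\Phi$ belong to $\F$, and adding a tag decreases $\Phi$. Hence $\Lambda$ and $t-n-\E_t\gamma$ are non-decreasing on $[n,n+1)$. The average of $-\gamma$ over the four choices of $s$ is at least $\min\{|\vartheta|,1\}/8$. So (S2) gives
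\[
-\E_n\gamma\ge\tfrac18\E_n\min\{|\vartheta|,1\}\ge0.
\]
Let $\Phi^-$ and $M^-$ be the functions in use just before time $n$, so that $\Lambda(n-)=\E_n(1-\Phi^-)$. We always have $1-\Phi^-\le5$. If $|\vartheta|\le1/2$, then $\beta=1$ and $M\ge M^-/2$, and a symbol different from ours at $n-1$ forces $M^-\ge2^{-7}$. Thus $1-\Phi^-\le|\vartheta|+257M^-$ in this case. In both cases
\[
1-\Phi^-\le2^{10}\bigl(\tfrac18\min\{|\vartheta|,1\}+\beta M\bigr),
\]
whence $\Lambda(n-)\le2^{10}\Lambda(n)$. The statements about lengths follow from (S3). At an integer time, the new length is at least half of the smaller of $\Lambda^{1/5}$ and the length of the generation.
\end{proof}

In particular, the rules require only finitely many choices in bounded time. For the moment, constants in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:good}
Let $t$ be the time at which a good slot of length $\ell$ begins or ends. With probability $1-O(\ell)$ the random state at time $t$, translated as above, is \emph{close}: its time $t'$ satisfies $|t'-t|\le\ell^2$, and our tag of the slot ending at $t$ is true for it.
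\end{lemma}
\begin{proof}
The fourth or the fifth of the five slots starts at a multiple of $2\ell$. By (S3) and monotonicity, $\Lambda\le32\ell^5$ up to the start of the fourth. Consider the lead just after the slot starting at $t$ has been coloured, and put $\Delta=t'-t$. For every trajectory, at least one of the two candidate tags is false. Hence
\[
2^{-7}\ell\,\E_t\bigl[\beta\min\{\Delta_+,\ell\}\bigr]\le\E_t[\beta M]\le32\ell^5,
\]
and so $\E_t[\Delta_+\one_{\vartheta\le5}]=O(\ell^3)$. The quantity $t-n-\gamma$ has mean at most $32\ell^5$. It is always at least $-\Delta$, and it is at least $1$ if $\vartheta>5$. Therefore $\E_t|\Delta|=O(\ell^3)$, and $|\Delta|>\ell^2$ has probability $O(\ell)$. If $|\Delta|\le\ell^2$ and the tag of the slot ending at $t$ is false, then $\beta M\ge2^{-7}\ell^2$. This has probability $O(\ell^3)$.
\end{proof}

\begin{lemma}\label{lem:flags}
For all $t$ and $n$ we have $F_n(z(t))\le\E_tF_n+O(2^{-n})$.
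\end{lemma}
\begin{proof}
We may assume $n\ge23$. A run which contributes to $F_n(z(t))$ then has $a^*>n-12\ge11$. By (S1), the last but one generation completed by age $a^*$ contains a good slot. Let it end at age $a_1$ and time $t_1$. Its length and $a^*-a_1$ are $O(2^{-n})$. A close state at time $t_1$ has a run with the same beginning as ours, which was not closed when this slot started. By Lemma~\ref{lem:good}, $\E_{t_1}F_n\ge12-|a_1-n|-O(2^{-n})$. Consequently
\[
\E_tF_n\ge\E_{t_1}F_n-(a-a_1)\ge12-|a^*-n|-(a-a^*)-O(2^{-n}).\qedhere
\]
\end{proof}

We now specify how our densities decrease. In generations with $p_g<4$, and in runs which began before time $0$, they decrease at unit speed. Every other generation $I_g$ of every run is treated separately, as follows. Until the end of Lemma~\ref{lem:short}, time is measured from the beginning of the run concerned.

At a time $t\ge p_g$, take as chart the slots of this run in $[p_{i_0},p_{g+1})$ which have been completed. The resulting function $y$ is the same for all $t\ge p_g$. Put
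\[
\eta=r_g-p_g-\E_{p_g}y\ge0,\qquad \nu_c=1-\E_{\sup c}\,o_c\ge0\quad(c\in E_g),
\]
where $o_c$ is formed with the chart ending at $c$. Cut time at the corners of the pursuit, at the ends of our slots and at the moments when one of our runs reaches an age $r_i$. At each cut we maintain the inequality
\begin{equation}\label{eq:tether}
\langle f,u(t)-\nu\rangle+(r_g-t)_+\|f\|_*\le\E_th_f+\eta\|f\|_*\qquad\text{for all $f\ge0$ on $E_g$,}
\end{equation}
where $u(t)$ denotes our own densities.

At $t=p_g$ there is nothing to prove. Before $r_g$ and between cuts, the left-hand side decreases at rate $\|f\|_*$, and the right-hand side decreases at most at this rate. When a slot is completed, \eqref{eq:tether} persists by Lemma~\ref{lem:V}(e), because $\E_ty\ge r_g-t-\eta$.

Now let $t\ge r_g$ and let $t+s$ be the next cut. For every $f\ge0$,
\[
\min_{v\in B}\ \bigl(\langle f,u(t)-sv-\nu\rangle-\E_{t+s}h_f-\eta\|f\|_*\bigr)\le0.
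\]
The expression is affine in $v$, and concave and positively homogeneous in $f$. The minimax theorem, applied with $f$ in a simplex, gives a single $v\in B$ which makes it non-positive for all $f\ge0$. We may replace $v$ by $\max\{v,1\}\in B$. Set
\[
u(t+s')=(u(t)-s'v)_+\qquad(0\le s'\le s).
\]
Then \eqref{eq:tether} holds at $t+s$. To see this, discard the coordinates of $f$ at which $u(t)-sv\le0$, and use that $\nu\ge0$ and that the right-hand side of~\eqref{eq:tether} is non-decreasing in $f$. Since $v\ge1$, the densities vanish by $r_g+1$.

This completes the strategy. A \emph{position} is a pair $(x,z)\in C_0\times Z$ obtained at the end of a pursuit, the trajectory being continued arbitrarily. The strategy does not anticipate later segments of the pursuit. Appending a segment and applying Lemma~\ref{lem:W}, we obtain, for each position $(x,z)$ and each $x'\in C_0$, a position $(x',z')$ with
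\begin{equation}\label{eq:extend}
e(z')-e(z)\in\|x-x'\|_\infty W.
\end{equation}

\begin{lemma}\label{lem:short}
Let $p_g\ge4$ and $\bar x\in C_0$. For all sufficiently small $\theta>0$, every position $(x,z)$ and every run of $z$ satisfy
\[
\sum_{c\subset I_g,\ |c|<\theta}\mu_cu_c\le\|x-\bar x\|_\infty+O(\sqrt\theta).
\]
Here and in the proof, constants may depend on $g$.
\end{lemma}
\begin{proof}
Slots which are not good contribute $O(\theta)$. So suppose that $I_g$ contains a good slot shorter than $\theta$, and let $c^*$ be the last one. Let $E$ consist of the slots of the run from $p_{i_0}$ up to and including $c^*$. By Lemma~\ref{lem:lead}, $|d|\le8^3|c|$ whenever $d\le c$ in $E$. In particular all these slots have length $O(\theta)$, and those which are not good have total length $O(\theta)$.

Let $i_0\le i\le g$ and let $t\ge p_i$ be an endpoint of a slot of $E$. Write $A_i^t$ for the function $A_i$ of the part of $E$ before $t$, and put $L_i(t)=|I_i\cap[0,t]|$. Then $A_i^t\le L_i(t)$. We claim that
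\begin{equation}\label{eq:agree}
\E_t\bigl[(1-\chi_i)A_i^t\bigr]\ge L_i(t)-O(\theta).
\end{equation}
For $t=p_i$ this is trivial. Let $c=[t,t^+)\in E$. For small $\theta$, the slot $c$ and the part of $E_i$ before $t$ define a run function $G$. From $\E_{t^+}G\ge\E_tG-|c|$ we get
\begin{multline*}
\E_{t^+}\bigl[(1-\chi_i)A_i^t\bigr]\ge\E_t\bigl[(1-\chi_i)A_i^t\bigr]-|c|^2\\
-2|c|\Bigl(1-\E_{t^+}[(1-\chi_i)u_c]+\E_tu_c\Bigr).
\end{multline*}
The last bracket is at most $2$. If $c$ is good it is $O(|c|)$, by Lemma~\ref{lem:good} and because $t^+\le r_{i-1}$. If $c\subset I_i$ then $A_i^{t^+}=A_i^t+|c|u_c$, and otherwise $A_i^{t^+}=A_i^t$. So the deficit in~\eqref{eq:agree} grows by $O(|c|^2)$ over a good slot, and by $O(|c|)$ over any other. Summation proves the claim.

Next we estimate $\eta$. Let $t$ be the end of the last good slot in $I_{g-1}$, so that $p_g-t=O(\theta)$. In a close state at time $t$, the run corresponding to ours has age at most $p_g$. There $y$ is a fixed Lipschitz function of $A_{i_0},\dots,A_{g-1}$, which equals $r_g-p_g$ when $A_i=w_i$ for all these $i$. By~\eqref{eq:agree} and Lemma~\ref{lem:good}, $\E_ty\ge r_g-p_g-O(\theta)$. Hence $\eta=O(\theta)$.

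Now let $c\in E_g$ be good and end at $t$. Put $L=L_g(t)$ and $D=L-A_g^t$. In a close state we have $\chi=0$, $\tilde u_c\ge1-2\theta$ and $P_c(\tilde u)-|c|\tilde u_c\ge L-D-2\theta$. As $\mu_c\le\frac32|c|\sqrt L$, it follows that
\[
\mu_c(1-o_c)=|c|\cdot O\bigl(1-\psi+\sqrt{D+\theta}\bigr)
\]
in such a state. By~\eqref{eq:agree}, the integrals of $1-\psi$ and $D$ over the close states are $O(\theta)$. The other states have probability $O(\theta)$. Thus $\mu_c\nu_c=|c|\cdot O(\sqrt\theta)$, and therefore $\sum_{c\in E_g}\mu_c\nu_c=O(\sqrt\theta)$.

Finally apply~\eqref{eq:tether} at the end of the pursuit, with $f=\one_{E_g}$. By Lemma~\ref{lem:V}(e), $h_f$ may be computed from the chart $E$. If $\theta$ is small enough, no slot of $E$ has positive density in any of the finitely many states representing $\bar x$, and so $h_f$ vanishes at all of them. As $\|f\|_*\le1$, the mean of $h_f$ at $x$ is at most $\|x-\bar x\|_\infty$. We conclude that $\langle f,u\rangle\le\|x-\bar x\|_\infty+O(\sqrt\theta)$.
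\end{proof}

\begin{lemma}\label{lem:tight}
If $(x_k,z_k)$ are positions and $(x_k)$ converges in norm, then $(z_k)$ is tight.
\end{lemma}
\begin{proof}
The flag coordinates of any point of $C$ tend to zero. So the first condition follows from Lemma~\ref{lem:flags}. By~\eqref{eq:flag}, there is $N$ such that $a^*\le N$ for all runs of all $z_k$ with $a-a^*\le10$. Positive densities therefore occur in only finitely many generations.

Suppose that a run has a positive density in a generation with $p_g<4$. Its age is less than $7$, so the preceding run has closing age at most $N$. If the latter was closed by (S1), it had a generation without good slots just before closing. That generation contains a slot of at least one eighth of its length. By Lemma~\ref{lem:lead}, the lengths of the slots used in $I_g$ are bounded below in terms of $N$. Such a bound is clear for runs beginning at a time $b\le0$.

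For the generations with $p_g\ge4$, apply Lemma~\ref{lem:short} with $\bar x$ arbitrarily near to $\lim x_k$. This gives the second condition with $\mu_c$ in place of $|c|$. That suffices, because $\sum|c|u_c\le\varepsilon+\varepsilon^{-1/2}\sum\mu_cu_c$ for every $\varepsilon>0$ and every set of disjoint slots in one generation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The required properties of $C$ and $W$, including (iii), follow from Lemmata~\ref{lem:lip}, \ref{lem:W} and~\ref{lem:compact}. Let the graph of $T$ be the norm closure in $C\times C$ of the set of pairs $(x,e(z))$, where $(x,z)$ is a position. Every point of $C_0$ occurs in a position. By Lemmata~\ref{lem:tight} and~\ref{lem:compact}, each $Tx$ is non-empty and compact.

Let $v\in Tx$ and $x'\in C$. Choose positions with $(x_k,e(z_k))\to(x,v)$, and points $x_k'\in C_0$ with $x_k'\to x'$. Let $(x_k',z_k')$ be given by~\eqref{eq:extend}. A subsequence of $(e(z_k'))$ converges to some $v'\in Tx'$, and $v-v'\in\|x-x'\|_\infty W$. This proves (ii).

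Suppose that $x\in Tx$, and choose positions, reached at times $t_k$, with $x_k\to x$ and $e(z_k)\to x$. By~\eqref{eq:lead}, the final leads tend to zero. Lemma~\ref{lem:lead} shows that $t_k\to\infty$ and that the leads tend to zero uniformly on $[t_k-1,t_k]$. The slots begun and completed in this interval have density $1$ in $z_k$ and total length at least $1/2$. By (S3) their lengths tend to zero uniformly. This contradicts Lemma~\ref{lem:tight} and proves~(i).
\end{proof}

It remains to choose the space.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\F$, $W$, $C$ and $T$ from Lemma~\ref{lem:key}. Let $Y$ be the closed linear span of $C$, and replace $W$ by $W\cap Y$. Let $\|\cdot\|_{(n)}$ be the gauge of $2^nW+2^{-n}B_Y$, where $B_Y$ is the unit ball of $Y$, and put
\[
\|x\|_0^2=\sum_{n\ge1}\|x\|_{(n)}^2,\qquad X=\{x\in Y\colon\|x\|_0<\infty\}.
\]
By~\cite[Lemma~1]{DFJP}, $(X,\|\cdot\|_0)$ is a Banach space which is continuously included in $Y$ and whose unit ball contains $W$. By the same lemma it is reflexive, because $W$ is weakly compact. As $Y$ is separable, there is an injective operator $R\colon Y\to\ell_2$ of norm at most one. The adjoint of $R|_X$ has dense range, so $X$ is separable.

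The set $C$ is bounded, closed and convex in $X$. For $x\in C-C$ we have $\|x\|_{(n)}\le\min\{48\cdot2^{-n},2^n\|x\|_\infty\}$. Hence $X$ and $Y$ induce the same topology on $C$, and the values of $T$ are compact in $X$.

Define
\begin{gather*}
[x]=\tfrac23\sup\{|x(\varphi)-x(\varphi')|\colon\varphi,\varphi'\text{ compatible}\},\\
\varrho(x)^2=\tfrac{16}{25}[x]^2+\tfrac9{50}\bigl(\|x\|_0^2+\|Rx\|_{\ell_2}^2\bigr),\qquad
\|x\|=\max\{\|x\|_\infty,\varrho(x)\}.
\end{gather*}
Then $\|\cdot\|$ is an equivalent norm on $X$, which dominates $\|\cdot\|_\infty$ and is at most one on $W$. By Lemma~\ref{lem:key}(i) and (ii), $T$ is non-expansive for this norm and has no fixed point.

Suppose that $(X,\|\cdot\|)$ does not have normal structure. By the criterion of Brodski\u{\i} and Milman, see~\cite[Chapter~4]{GK}, there is a sequence $(x_n)$ of diameter one such that the distance from $x_{n+1}$ to $\conv\{x_1,\dots,x_n\}$ tends to one. After passing to a subsequence and translating, we may assume that it is weakly null and that $\|x_n\|_\infty$ converges. Then $\|x_n-x\|\to1$ for every $x$ in the closed convex hull of the sequence, which contains $0$.

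Assume first that $\|x_n\|_\infty\to1$. Passing to subsequences, and changing all signs if necessary, we find pairwise compatible $\varphi_n\in\F$ with $x_n(\varphi_n)\to1$ whose evaluation functionals converge weakly in $X^*$. Since $(x_n)$ is weakly null, we have $\lim_nx_n(\varphi_m)=0$ and $\lim_m\lim_nx_m(\varphi_n)=0$. Thus
\[
\lim_m\lim_n\bigl((x_n-x_m)(\varphi_n)-(x_n-x_m)(\varphi_m)\bigr)=2.
\]
The diameter of the sequence is then at least $\frac45\cdot\frac23\cdot2=\frac{16}{15}$, a contradiction.

Hence $\lim\|x_n\|_\infty<1$. Fix $x_m\ne0$. For $s$ in some interval $[0,s_0]$ with $s_0>0$, we must have $\varrho(x_n-sx_m)\to1$. But $\varrho(x_n-sx_m)^2-\frac9{50}s^2\|Rx_m\|_{\ell_2}^2$ is a convex function of $s$. Its limit $1-\frac9{50}s^2\|Rx_m\|_{\ell_2}^2$ is not convex, because $Rx_m\ne0$. This contradiction shows that $X$ has normal structure.
\end{proof}

\begin{remark}
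The mapping $x\mapsto\overline{\conv}\,Tx$ is also compact-valued and non-expansive. However, the pursuit function which separates $x$ from a point of $Tx$ depends on that point, so our argument does not exclude $x\in\overline{\conv}\,Tx$. We do not know whether Theorem~\ref{thm:main} holds with a mapping whose values are convex.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BD} C.~Bargetz and M.~Dymond, \emph{$\sigma$-Porosity of the set of strict contractions in a space of non-expansive mappings}, Israel J. Math. \textbf{214} (2016), 235--244.
\bibitem{DFJP} W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. \textbf{17} (1974), 311--327.
\bibitem{dBM} F.~S.~De~Blasi and J.~Myjak, \emph{Sur la porosit\'e de l'ensemble des contractions sans point fixe}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{308} (1989), 51--54.
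\bibitem{dBMRZ} F.~S.~De~Blasi, J.~Myjak, S.~Reich and A.~J.~Zaslavski, \emph{Generic existence and approximation of fixed points for nonexpansive set-valued maps}, Set-Valued Var. Anal. \textbf{17} (2009), 97--112.
\bibitem{DG} T.~Dom\'{\i}nguez~Benavides and B.~Gavira, \emph{Does Kirk's theorem hold for multivalued nonexpansive mappings?}, Fixed Point Theory Appl. (2010), Art. ID 546761.
\bibitem{GK} K.~Goebel and W.~A.~Kirk, \emph{Topics in metric fixed point theory}, Cambridge University Press, 1990.
\bibitem{Gro} A.~Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. \textbf{74} (1952), 168--186.
\bibitem{Kirk} W.~A.~Kirk, \emph{A fixed point theorem for mappings which do not increase distances}, Amer. Math. Monthly \textbf{72} (1965), 1004--1006.
\bibitem{KM} W.~A.~Kirk and S.~Massa, \emph{Remarks on asymptotic and Chebyshev centers}, Houston J. Math. \textbf{16} (1990), 357--364.
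\bibitem{LD} E.~Lami~Dozo, \emph{Multivalued nonexpansive mappings and Opial's condition}, Proc. Amer. Math. Soc. \textbf{38} (1973), 286--292.
\bibitem{Lim} T.-C.~Lim, \emph{A fixed point theorem for multivalued nonexpansive mappings in a uniformly convex Banach space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1123--1126.
\bibitem{Lit} J.~E.~Littlewood, \emph{A mathematician's miscellany}, Methuen, London, 1953.
\bibitem{Nad} S.~B.~Nadler, Jr., \emph{Multi-valued contraction mappings}, Pacific J. Math. \textbf{30} (1969), 475--488.
\bibitem{OAI} OpenAI, \emph{Fixed points of nonexpansive maps in reflexive Banach spaces}, preprint, 24 September 2026, \texttt{github.com/openai/math}.
\bibitem{PL} L.-H.~Peng and C.~Li, \emph{Porosity and fixed points of nonexpansive set-valued maps}, Set-Valued Var. Anal. \textbf{22} (2014), 333--348.
\end{thebibliography}

\end{document}
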